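\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{xspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}

\newcommand{\pfc}{\textsc{Pairwise Fair Clustering}\xspace}
\newcommand{\pfkmd}{\textsc{Pairwise Fair $k$-Median}\xspace}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\title{An $O(\ell t)$-Approximation for Pairwise Fair $k$-Median Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In pairwise fair clustering, the points are divided into $\ell$ groups, and no cluster may contain more than $t$ times as many points of one group as of another, for a given integer $t$. For the $k$-median cost, the known polynomial-time algorithms that meet these constraints exactly for general $\ell$ and $t$ have approximation ratios $O(k^2\ell t)$ and $O(\log k)$. We give a deterministic $O(\ell t)$-approximation. For $\ell\ge3$ and $t\ge2$, it is the first polynomial-time guarantee that does not depend on $k$, and it is a constant whenever $\ell$ and $t$ are fixed. The algorithm rounds the natural assignment linear program and matches the known lower bound on its integrality gap. We also give an $O(\ell^3t)$-approximation for the $k$-means cost, where the best previous ratio was $O(k\log k)$. Whether an absolute constant is achievable for all $\ell$ and $t$ remains open.
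\end{abstract}

\section{Introduction}\label{sec:intro}

In center-based clustering, one chooses $k$ centers in a metric space and assigns each data point to one of them. The $k$-median cost of a solution is the sum of the distances from the points to their centers, and the $k$-means cost is the sum of the squared distances. Both admit constant-factor approximations. Neither takes into account who ends up in which cluster, so a cheap solution may leave a demographic group out of some clusters altogether.

Chierichetti et al.~\cite{CKLV17} proposed to control this with a balance constraint. Their points have two colors, and within each cluster the two color counts must be within a factor $t$ of each other. They obtained an $O(t)$-approximation for the $k$-median cost by first splitting the input into small balanced sets, called fairlets. We study the extension of their constraint to any number of groups, which appears in~\cite{BFS20}.

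\begin{definition}[\pfc]
The input consists of a finite metric space $(\Omega,d)$, disjoint nonempty groups $P_1,\dots,P_\ell$ of points located in $\Omega$, where $\ell\ge2$, and positive integers $k$ and $t$. A set $C$ of points is \emph{fair} if $|C\cap P_a|\le t\,|C\cap P_b|$ for all groups $a$ and $b$. The task is to partition the points into at most $k$ fair clusters, and to choose a center in $\Omega$ for each, at minimum cost. With the $k$-median cost, the problem is called \pfkmd.
\end{definition}

Besides the case $\ell=2$, the case $t=1$ is well understood: B\"ohm et al.~\cite{BFLS20} gave a constant-factor approximation for it. For general $\ell$ and $t$, Bandyapadhyay, Fomin and Simonov~\cite{BFS20} obtained a constant factor in time exponential in $k$. The first polynomial-time algorithm without any violation of fairness is due to Bandyapadhyay, Chlamt\'a\v{c}, Friggstad, Jamshidian, Makarychev and Vakilian~\cite{BCFJMV}. It rounds a linear program (LP) and has ratio $O(k^2\ell t)$. Vakilian~\cite{Vak26} recently used tree embeddings to obtain a randomized $O(\log k)$-approximation, as well as an $O(k\log k)$-approximation for the $k$-means cost. His results also allow non-integer $t$. He further showed that the LP has integrality gap at least $(\ell-1)t$ for $t\ge2$.

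Thus, once $\ell\ge3$ and $t\ge2$, every known polynomial-time guarantee grows with $k$. To our knowledge, no constant factor was known even for three groups and $t=2$.

\paragraph{Our Contributions.} We remove the dependence on $k$.

\begin{theorem}\label{thm:main}
\pfkmd has a deterministic polynomial-time $O(\ell t)$-approximation algorithm.
\end{theorem}

This improves the ratio of~\cite{BCFJMV} by a factor of $k^2$, and it improves the ratio of~\cite{Vak26} whenever $\ell t=o(\log k)$. Running both our algorithm and that of~\cite{Vak26} gives expected ratio $O(\min\{\ell t,\log k\})$. Our guarantee holds relative to the LP, so it also shows that the integrality gap is $\Theta(\ell t)$ for all $\ell,t\ge2$.

As in~\cite{BCFJMV}, we take the centers from an unconstrained solution and then solve the assignment LP. As in~\cite{BCFJMV,Vak26}, we look for one integer $h_i$ per center $i$ and require that $i$ receive between $h_i$ and $th_i$ points of every group. The difficulty is that the same integers must suit all the groups, and the LP only supplies fractional values for them.

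We round these values in two steps. First, we express the lower bounds of all groups as a single flow, whose paths start at a center and visit one point of each group. We call such paths \emph{chains}. An extreme flow is fractional only on a forest, and each tree can be rounded cheaply except for one leftover fractional chain. Second, we decide which leftover chains to keep. Keeping all of them is too expensive, because their fractions may be arbitrarily small. Dropping all of them is infeasible, because the fractions may add up to capacity that some group needs. We select a single subset that serves all groups at once. The analysis reweights a dual solution locally and loses only a constant factor in this step.

Chains also give a short combinatorial algorithm for the cost $\sum_p d(p,\sigma(p))^z$, where $\sigma(p)$ is the center of $p$. We present it in Section~\ref{sec:means}.

\begin{theorem}\label{thm:z}
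Fix an integer $z\ge1$, and suppose that unconstrained clustering with $z$-th power costs has a polynomial-time $\alpha_z$-approximation. Then \pfc with $z$-th power costs has a polynomial-time approximation with ratio $2\cdot8^z\,\ell^{z+1}t+2^{z-1}\alpha_z$. In particular, the $k$-means version has an $O(\ell^3t)$-approximation.
\end{theorem}

The previous ratio for these costs was $2^{O(z)}k^{z-1}\log k$~\cite{Vak26}.

The result one would most like is an absolute constant for all $k$, $\ell$ and $t$. We neither prove nor refute it, and we do not improve on $O(\log k)$ when $\ell t=\Omega(\log k)$. Section~\ref{sec:limits} describes the obstacles.

\paragraph{Other Related Work.} With the $k$-center cost, \pfc has a constant-factor approximation for all $\ell$ and integer $t$, also obtained by rounding an LP along a tree~\cite{BCFJ25}. A related model bounds the share of each group in each cluster from above and below. For it, constant factors are known with a small additive violation~\cite{BCFN19,BGK19}, and an $O(\log k)$-approximation without violation is known in time $n^{O(\ell)}$, where $n$ is the number of points~\cite{DMV22}.

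Our selection of leftover chains uses the filtering technique from facility location and $k$-median~\cite{STA97,CGTS02} and the block-shifting idea of Shmoys and Tardos~\cite{ST93}. The problem of tiny openings next to saturated capacity also arises in capacitated facility location, where An, Singh and Svensson~\cite{ASS17} address it with a stronger LP.

\section{The Approximation Algorithm}\label{sec:approx}

This section proves Theorem~\ref{thm:main}. We describe three steps and then summarize them in Algorithm~\ref{alg:main}. We have not optimized the constants.

Let $[\ell]=\{1,\dots,\ell\}$ and $P=\bigcup_{a\in[\ell]}P_a$. We assume that the instance is feasible and denote its optimal cost by $\OPT$. An assignment $\sigma:P\to F$ to a set of centers $F\subseteq\Omega$ has $\cost(\sigma)=\sum_{p}d(p,\sigma(p))$, and it is \emph{fair} if every set $\sigma^{-1}(i)$ is fair. We write $\one_Q$ for the indicator vector of a set $Q$. We use repeatedly that a flow polytope with integer data has integral vertices~\cite{Sch03}.

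The following observation lets us treat lower and upper bounds separately.

\begin{observation}\label{obs:combine}
Let $T$ be a set of locations with integers $h_v\ge0$ for $v\in T$, and fix a group $a$. Suppose that $M$ assigns a subset of $P_a$ to $T$ with exactly $h_v$ points at each $v$, and that $M'$ assigns all of $P_a$ to $T$ with at most $th_v$ points at each $v$. Then there is an assignment of all of $P_a$ with between $h_v$ and $th_v$ points at each $v$, in which every point goes where $M$ or $M'$ sends it.
\end{observation}
\begin{proof}
Give each $v$ a set of $th_v$ slots, and view $M$ and $M'$ as matchings between points and slots. By the Mendelsohn--Dulmage theorem~\cite{MD58}, $M\cup M'$ contains a matching that covers every point covered by $M'$ and every slot covered by $M$.
\end{proof}

\subsection{Step 1: Centers and a fractional assignment}

Run a deterministic $\alpha$-approximation for unconstrained $k$-median with $\alpha=O(1)$, such as local search~\cite{AGK04}. Let $F$ be the set of centers it opens.

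\begin{lemma}[{\cite[Lemma 1]{BCFJMV}}]\label{lem:centers}
Some fair assignment of $P$ to $F$ costs at most $(2+\alpha)\OPT$.
\end{lemma}
\begin{proof}
Send each optimal cluster, as a whole, to the member of $F$ nearest to its center $c$. Unions of fair sets are fair. A point $p$ of the cluster travels at most $d(p,c)+d(c,F)\le2d(p,c)+d(p,F)$, and $\sum_pd(p,F)\le\alpha\,\OPT$.
\end{proof}

We use the relaxation of~\cite{BCFJMV}, without its cutoff on distances.
\begin{equation}\label{lp}\tag{LP}
\begin{aligned}
\min\quad&\sum_{p\in P}\sum_{i\in F}d(p,i)\,x_{pi}\\
\text{s.t.}\quad&\sum_{i\in F}x_{pi}=1&&\forall p\in P,\\
&\sum_{p\in P_a}x_{pi}\le t\sum_{p\in P_b}x_{pi}&&\forall i\in F,\ a,b\in[\ell],\\
&x\ge0.
\end{aligned}
\end{equation}
By Lemma~\ref{lem:centers}, its value is at most $(2+\alpha)\OPT$. So Theorem~\ref{thm:main} follows from the next statement.

\begin{theorem}\label{thm:round}
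Given any set of centers $F$ and a feasible solution $x$ of \eqref{lp} of cost $V$, one can compute in polynomial time a fair assignment $P\to F$ of cost at most $520\,\ell t\,V$.
\end{theorem}

Fix such an $x$. Let $V_a$ be the part of $V$ contributed by $P_a$, and put
\[
y_i=\min_{a\in[\ell]}\sum_{p\in P_a}x_{pi}\qquad(i\in F).
\]
Center $i$ receives between $y_i$ and $ty_i$ units of every group. We will replace $y$ by an integer vector $h$, keeping track of one cost for the upper bounds and another for the lower bounds.

\paragraph{Upper bounds.} For $u\in\R^F_{\ge0}$, let $U_a(u)$ be the minimum cost of a fractional assignment of $P_a$ to $F$ in which each center $i$ receives at most $u_i$ units. Set $U_a(u)=\infty$ if there is none. Note that
\begin{equation}\label{eq:Uy}
U_a(ty)\le V_a .
\end{equation}
A \emph{potential} is a function $\phi:P\cup F\to\R_{\ge0}$. It is \emph{$c$-Lipschitz} if $|\phi(v)-\phi(v')|\le c\,d(v,v')$ for all $v,v'$. Define
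\[
\Phi_a(u,\phi)=\sum_{p\in P_a}\phi(p)-\sum_{i\in F}u_i\phi(i).
\]

\begin{lemma}\label{lem:dual}
$U_a(u)$ is the supremum of $\Phi_a(u,\phi)$ over all $1$-Lipschitz potentials $\phi$.
\end{lemma}
\begin{proof}
If $\sum_iu_i<|P_a|$, then $U_a(u)=\infty$, and constant potentials make $\Phi_a$ unbounded. Otherwise, summing $\phi(p)\le\phi(i)+d(p,i)$ over an optimal assignment gives $\Phi_a(u,\phi)\le U_a(u)$. Conversely, LP duality gives numbers $\lambda_p$ and $\mu_i\ge0$ with $\lambda_p\le\mu_i+d(p,i)$ and $\sum_p\lambda_p-\sum_iu_i\mu_i=U_a(u)$. The potential $\phi(v)=\min_i(\mu_i+d(v,i))$ is $1$-Lipschitz and satisfies $\phi(p)\ge\lambda_p$ and $\phi(i)\le\mu_i$. Hence $\Phi_a(u,\phi)\ge U_a(u)$.
\end{proof}

\paragraph{Lower bounds.} The \emph{chain network} has a node for each center, two \emph{point nodes} $p^-$ and $p^+$ for each $p\in P$, and a sink $\tau$. Its arcs all have capacity $1$. They are:
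\begin{itemize}
\item $(i,p^-)$, of length $d(i,p)$, for $i\in F$ and $p\in P_1$;
\item $(p^-,p^+)$, of length $0$, for $p\in P$;
\item $(p^+,q^-)$, of length $d(p,q)$, for $p\in P_b$, $q\in P_{b+1}$ and $1\le b<\ell$;
\item $(p^+,\tau)$, of length $0$, for $p\in P_\ell$.
\end{itemize}
A path from a center to $\tau$ is a \emph{chain}. It contains exactly one point of each group. For $h\in\R^F_{\ge0}$, an \emph{$h$-flow} is a flow in which each center $i$ emits $h_i$ units and flow is conserved at all point nodes. Its cost is the sum over arcs $e$ of the flow times the length $d_e$. Let $\Lambda(h)$ be the minimum cost of an $h$-flow.

\begin{lemma}\label{lem:Ly}
$\Lambda(y)\le2V$.
\end{lemma}
\begin{proof}
For each center $i$ with $y_i>0$, choose points $q_b\in P_b$ independently, with probabilities proportional to $x_{q_bi}$. Spread $y_i$ units over the chains $i,q_1,\dots,q_\ell$ according to this distribution. A point $q\in P_b$ carries $y_ix_{qi}/\sum_{p\in P_b}x_{pi}\le x_{qi}$ of these units, so it carries at most $1$ unit over all centers. The length of such a chain is at most $2\sum_bd(q_b,i)$. The total cost is therefore at most $2\sum_{q,i}x_{qi}d(q,i)=2V$.
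\end{proof}

\begin{lemma}\label{lem:finish}
Let $h\in\Z^F_{\ge0}$ be such that $\Lambda(h)$ and all $U_a(th)$ are finite. One can compute in polynomial time a fair assignment of cost at most $\ell\,\Lambda(h)+\sum_aU_a(th)$.
\end{lemma}
\begin{proof}
An integral optimal $h$-flow consists of chains that share no points, with $h_i$ of them starting at $i$. Fix a group $a$. Let $M$ send the point of $P_a$ on each chain to the center of that chain. By the triangle inequality, $M$ costs at most $\Lambda(h)$. Let $M'$ be an integral assignment of cost $U_a(th)$. By Observation~\ref{obs:combine}, $P_a$ can be assigned with between $h_i$ and $th_i$ points at each $i$, at cost at most $\Lambda(h)+U_a(th)$. The cheapest such assignment is a minimum-cost flow. Doing this for every group gives a fair assignment.
\end{proof}

\subsection{Step 2: Rounding the chains}

We now round $y$ to an integer vector plus a set $S$ of \emph{options}. An option is a center $s$ at which one more chain can be started, at a price $L_s$. The options can be taken independently of one another.

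\begin{lemma}\label{lem:forest}
One can compute in polynomial time a vector $h^0\in\Z^F_{\ge0}$, a set $S\subseteq F$, and numbers $\beta_s\in(0,1/2)$ and $L_s\ge0$ for $s\in S$, such that the following hold, where $\beta_i=0$ for $i\notin S$.
\begin{enumerate}
\item[(a)] $\Lambda(h^0+\one_Q)\le2\Lambda(y)+\sum_{s\in Q}L_s$ for every $Q\subseteq S$.
\item[(b)] $\sum_{s\in S}\beta_sL_s\le2\Lambda(y)$.
\item[(c)] $U_a(th^0+t\beta)\le U_a(ty)+5t\,\Lambda(y)$ for every group $a$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $f$ be a minimum-cost $y$-flow that is a vertex of the polytope of $y$-flows. Call an arc $e$ \emph{fractional} if $0<f_e<1$. Ignoring directions, the fractional arcs form a forest, since a small amount could be pushed either way around any cycle of them.

Delete $\tau$ from this forest, and let $K$ range over the resulting components, including isolated nodes. Let $E_K$ be the set of fractional arcs whose tail lies in $K$. At most one arc of $E_K$ enters $\tau$, since two would close a cycle. If there is one, denote it by $(r_K,\tau)$ and its flow by $\beta_K$. Otherwise put $\beta_K=0$. Let $c_K$ be the cost of $f$ on $E_K$, so that $\sum_Kc_K\le\Lambda(y)$.

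\medskip\noindent\emph{The vector $h^0$.}
A \emph{rounding} of $K$ is a vector in $\{0,1\}^{E_K}$ that, when substituted for $f$ on $E_K$, conserves flow at the point nodes of $K$. The amounts emitted by the centers are allowed to change. A rounding is \emph{high} if it puts $1$ on an arc into $\tau$, and \emph{low} otherwise. Each arc of $E_K$ has both ends in $K\cup\{\tau\}$. So any choice of one rounding per component, together with the non-fractional arcs of $f$, is an integral flow in the chain network.

The conservation constraints for $K$ have integer right-hand sides. By flow integrality, the restriction of $f$ to $E_K$ is the mean of a random rounding. This rounding has expected cost $c_K$ and is high with probability $\beta_K$. Let $g_K$ be a cheapest high rounding if $\beta_K\ge1/2$, and a cheapest low rounding otherwise. In both cases $g_K$ costs at most $2c_K$. Let $g$ be the flow formed from all the $g_K$, and let $h^0_i$ be the amount that center $i$ emits in $g$. Then $g$ costs at most $2\Lambda(y)$.

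\medskip\noindent\emph{The options.}
Each component with $0<\beta_K<1/2$ contributes one option. Let $g_K^+$ be a cheapest high rounding of $K$, which costs at most $c_K/\beta_K$. Form a digraph by keeping the arcs on which $g_K^+-g_K=1$ and reversing those on which $g_K^+-g_K=-1$. It contains $(r_K,\tau)$, and every point node has equal in-degree and out-degree. Walk backwards from $\tau$. The walk cannot get stuck at a point node, and it cannot repeat a node because it lies in a forest. Stop at the first center $s$ that it reaches.

This gives a path from $s$ to $\tau$. Replacing $g_K$ by $g_K^+$ on the arcs of the path yields a rounding in which $s$ emits one more unit and all other centers are unaffected. Put $s$ into $S$, set $\beta_s=\beta_K$, and let $L_s$ be the length of the path. Different components give different centers and disjoint sets of arcs, so (a) follows.

Every arc of the path is used by $g_K$ or by $g_K^+$. Hence $L_s\le2c_K+c_K/\beta_K$, and so $\beta_sL_s\le2c_K$. This proves (b).

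\medskip\noindent\emph{Proof of (c).}
Let $\phi$ be a $1$-Lipschitz potential, and set $\phi(p^-)=\phi(p^+)=\phi(p)$. Both $f$ and $g$ conserve flow at the point nodes, so
\[
\sum_{i\in F}(y_i-h^0_i)\phi(i)=\sum_{e=(v,v'),\ v'\ne\tau}(f_e-g_e)\bigl(\phi(v)-\phi(v')\bigr)+\sum_{e=(v,\tau)}(f_e-g_e)\phi(v).
\]
The first sum on the right is at most $\sum_ed_e|f_e-g_e|\le\sum_K3c_K\le3\Lambda(y)$. In the second sum, a component with $\beta_K\ge1/2$ contributes $(\beta_K-1)\phi(r_K)\le0$. A component with option $s$ contributes $\beta_s\phi(r_K)\le\beta_s(\phi(s)+L_s)$. All other terms vanish. By (b),
\[
\sum_iy_i\phi(i)\le\sum_i(h^0_i+\beta_i)\phi(i)+5\Lambda(y).
\]
Therefore $\Phi_a(th^0+t\beta,\phi)\le\Phi_a(ty,\phi)+5t\Lambda(y)$, and Lemma~\ref{lem:dual} gives (c).
\end{proof}

\subsection{Step 3: Choosing the options}

In the fractional solution, option $s$ offers capacity $w_s=t\beta_s$ to each group. If we take the option, it offers capacity $t$. The next lemma shows that one cheap set of options is good for all groups simultaneously.

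\begin{lemma}\label{lem:choose}
Let $u\in\Z^F_{\ge0}$ and $S\subseteq F$. For $s\in S$, let $w_s\in(0,t]$ and $L_s\ge0$, and put $w_i=0$ for $i\notin S$. One can compute in polynomial time a set $Q\subseteq S$ such that
\[
\sum_{s\in Q}L_s\le8\sum_{s\in S}w_sL_s\qquad\text{and}\qquad U_a(u+t\one_Q)\le46\,U_a(u+w)\quad\text{for every group }a.
\]
\end{lemma}

We first take every option with $w_s\ge1/8$, at price $L_s\le8w_sL_s$. For each of them, we add $t$ to $u_s$, set $w_s=0$, and remove $s$ from $S$. This keeps $u$ integral and does not increase $U_a(u+w)$. It thus suffices to prove the lemma when all $w_s<1/8$, which we assume from now on. We call $w(S')=\sum_{s\in S'}w_s$ the \emph{weight} of a set $S'$.

For the analysis, fix a group $a$ and let $A=U_a(u+w)$, which we may assume is finite. The choice of $Q$ will not depend on $a$.

\begin{claim}\label{cl:random}
There are a random assignment $\sigma:P_a\to F$ and a random set $Z\subseteq S$ with the following properties: $\E[\cost(\sigma)]=A$, $\Pr[s\in Z]\le w_s$ for each $s\in S$, and every center $i\notin Z$ receives at most $u_i$ points.
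\end{claim}
\begin{proof}
View assignments as flows in which each center $i$ has an arc of capacity $u_i$ to a sink, and each $s\in S$ has a second such arc of capacity $1$. An optimal fractional assignment for $u+w$ is a flow that puts at most $w_s$ on the second arc of $s$. Write it as the mean of a random integral flow, and let $Z$ be the set of centers whose second arc is used.
\end{proof}

If $w(S)\le1/2$, then $Z$ is empty with probability at least $1/2$. Conditioning on this event shows that $U_a(u)\le2A$, so we may take $Q=\emptyset$. Assume now that $w(S)>1/2$. For $v\in P\cup F$, define
\[
R(v)=\min\bigl\{r:\ w(\{s\in S:d(v,s)\le r\})>1/2\bigr\}.
\]
The function $R$ is $1$-Lipschitz by the triangle inequality. It is positive, because at most one option lies at distance $0$ from $v$, and that option has weight less than $1/8$.

\begin{claim}\label{cl:blocks}
One can compute a set $Q\subseteq S$ and a map $\pi:S\to Q$ such that $\sum_{q\in Q}L_q\le4\sum_{s\in S}w_sL_s$, $d(s,\pi(s))\le5R(s)$ for every $s\in S$, and $w(\pi^{-1}(q))\le1$ for every $q\in Q$.
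\end{claim}
\begin{proof}
Scan the options in nondecreasing order of $R$, and make $s$ a \emph{leader} unless an earlier leader lies within distance $2R(s)$. Then put each option in the \emph{cell} of a nearest leader. If $s$ is in the cell of $c$, then $d(s,c)\le2R(s)$, and hence $R(c)\le3R(s)$. Two leaders $c$ and $c'$ satisfy $d(c,c')>2\max\{R(c),R(c')\}$. So the cell of $c$ contains all options within distance $R(c)$ of $c$, and these have weight more than $1/2$.

List the cell of $c$ by increasing distance from $c$. Cut the list into consecutive blocks, closing a block as soon as its weight reaches $1/4$. Each closed block has weight in $[1/4,3/8)$, and at most one unclosed block remains at the end. The first block is closed and lies within distance $R(c)$ of $c$.

From each closed block $B$, put an option of least price into $Q$. Its price is at most $4\sum_{s\in B}w_sL_s$. Map the first block to its own chosen option, and map each later block to the option chosen from the preceding block. Each chosen option receives at most two blocks, of total weight less than $1$. If $s$ is in the first block, then $d(s,\pi(s))\le d(s,c)+R(c)\le5R(s)$. If $s$ is in a later block, then $\pi(s)$ is no farther from $c$ than $s$ is, so $d(s,\pi(s))\le2d(s,c)\le4R(s)$.
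\end{proof}

We cannot afford simply to move the load of each $s$ to $\pi(s)$, because $\sum_sw_sR(s)$ may be much larger than $A$. Instead, we show that potentials bounded by $R$ have small value even if no option is taken. The reason is that, around any fixed point, the random assignment of Claim~\ref{cl:random} uses no option with probability at least $1/2$.

\begin{claim}\label{cl:reweight}
If $\psi$ is a $1$-Lipschitz potential with $\psi\le R$, then $\Phi_a(u,\psi)\le8A$.
\end{claim}
\begin{proof}
Take $\sigma$ and $Z$ from Claim~\ref{cl:random}. With the convention $d(v,\emptyset)=\infty$, define
\[
\chi(v)=\min\{R(v),d(v,Z)\}\qquad\text{and}\qquad\bar\chi(v)=\E[\chi(v)].
\]
Both functions are $1$-Lipschitz. The options at distance less than $R(v)$ from $v$ have weight at most $1/2$. By a union bound, $\chi(v)=R(v)$ with probability at least $1/2$, so $\bar\chi(v)\ge R(v)/2>0$.

Let $\theta=\chi/\bar\chi$, and consider the random potential $\psi_Z=\psi\,\theta$. It vanishes on $Z$, and $\E[\psi_Z(v)]=\psi(v)$ for every $v$. We check that it is always $8$-Lipschitz. We have $0\le\theta\le2$ and $\psi\le2\bar\chi$. Moreover,
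\[
|\theta(v)-\theta(v')|=\frac{\bigl|\chi(v)-\chi(v')+\theta(v)\bigl(\bar\chi(v')-\bar\chi(v)\bigr)\bigr|}{\bar\chi(v')}\le\frac{3\,d(v,v')}{\bar\chi(v')}.
\]
It follows that
\[
|\psi_Z(v)-\psi_Z(v')|\le\theta(v)\,|\psi(v)-\psi(v')|+\psi(v')\,|\theta(v)-\theta(v')|\le(2+6)\,d(v,v').
\]

Only centers in $Z$ can receive more than $u_i$ points, and $\psi_Z$ is zero there. Since $\psi_Z\ge0$,
\[
\sum_{p\in P_a}\psi_Z(p)\le\sum_{p\in P_a}\psi_Z(\sigma(p))+8\,\cost(\sigma)\le\sum_{i\in F}u_i\psi_Z(i)+8\,\cost(\sigma).
\]
Taking expectations proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:choose}]
Take $Q$ and $\pi$ from Claim~\ref{cl:blocks}. The bound on the price is immediate. Let $\phi$ be a $1$-Lipschitz potential, and write $\phi=\phi_1+\phi_2$, where
\[
\phi_1=\min\{\phi,5R\}\qquad\text{and}\qquad\phi_2=\max\{\phi-5R,0\}.
\]
Claim~\ref{cl:reweight} applies to $\phi_1/5$ and gives $\Phi_a(u,\phi_1)\le40A$. The potential $\phi_2$ is $6$-Lipschitz, so Lemma~\ref{lem:dual} gives $\Phi_a(u+w,\phi_2)\le6A$. Since $d(s,\pi(s))\le5R(s)$ and $\phi\ge0$, we have $\phi_2(s)\le\phi(\pi(s))$ for every $s\in S$. Therefore
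\[
\Phi_a(u,\phi)\le46A+\sum_{s\in S}w_s\phi_2(s)\le46A+\sum_{q\in Q}\phi(q)\le46A+t\sum_{q\in Q}\phi(q).
\]
This says that $\Phi_a(u+t\one_Q,\phi)\le46A$. As $\phi$ was arbitrary, Lemma~\ref{lem:dual} completes the proof.
\end{proof}

We can now bound the cost of the whole algorithm.

\begin{proof}[Proof of Theorem~\ref{thm:round}]
Apply Lemma~\ref{lem:forest}, and then apply Lemma~\ref{lem:choose} with $u=th^0$ and $w=t\beta$. Let $h=h^0+\one_Q$. By parts (a) and (b) of Lemma~\ref{lem:forest} and by Lemma~\ref{lem:Ly},
\[
\Lambda(h)\le2\Lambda(y)+8t\sum_{s\in S}\beta_sL_s\le(2+16t)\Lambda(y)\le36\,tV.
\]
By part (c) and \eqref{eq:Uy},
\[
\sum_aU_a(th)\le46\sum_a\bigl(V_a+5t\Lambda(y)\bigr)\le46V+460\,\ell tV.
\]
Lemma~\ref{lem:finish} now gives a fair assignment of cost at most $(46+496\,\ell t)V$. This is at most $520\,\ell tV$, because $\ell t\ge2$.
\end{proof}

Apart from sorting and graph search, the algorithm only solves linear programs of polynomial size. Randomness appears only in the analysis.

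\begin{algorithm}[ht]
\caption{An $O(\ell t)$-approximation for \pfkmd.}\label{alg:main}
\begin{algorithmic}[1]
\State Compute centers $F$ with a constant-factor approximation for unconstrained $k$-median.
\State Solve \eqref{lp}, and set $y_i=\min_a\sum_{p\in P_a}x_{pi}$ for each $i\in F$.
\State Compute a minimum-cost extreme $y$-flow in the chain network.
\State Round each tree of fractional arcs to obtain $h^0$, $S$, $\beta$ and $L$ (Lemma~\ref{lem:forest}).
\State Choose $Q\subseteq S$ using the weights $t\beta$ and prices $L$ (Lemma~\ref{lem:choose}), and set $h=h^0+\one_Q$.
\State For each group, compute a cheapest assignment with between $h_i$ and $th_i$ points at each $i\in F$.
\State \Return the union of these assignments.
\end{algorithmic}
\end{algorithm}

\section{$k$-Means and Higher Powers}\label{sec:means}

The argument of Section~\ref{sec:approx} applies the triangle inequality along arbitrarily long paths, which is not possible for powers of the distance. In this section we build fairlets, in the sense of~\cite{CKLV17}, using only paths of at most $\ell$ steps. The idea is to let each group choose its own chains and then to place the fairlets on a minimum vertex cut.

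Here $\OPT$ denotes the optimal fair cost with $z$-th powers, and a \emph{chain} is simply a sequence $(q_1,\dots,q_\ell)\in P_1\times\dots\times P_\ell$. We use the inequality $(\delta_1+\dots+\delta_m)^z\le m^{z-1}(\delta_1^z+\dots+\delta_m^z)$ for nonnegative reals.

\begin{proof}[Proof of Theorem~\ref{thm:z}]
Separately for each group $a$, give every $p\in P_a$ a chain $(q^p_1,\dots,q^p_\ell)$ so that no point lies on more than $t$ of these $|P_a|$ chains. Choose the chains to minimize $\sum_{p\in P_a}W_p$, where
\[
W_p=d(p,q^p_1)^z+\sum_{b=1}^{\ell-1}d(q^p_b,q^p_{b+1})^z .
\]
This is a minimum-cost flow problem with vertex capacities $t$. Let $W=\sum_{p\in P}W_p$.

To bound $W$, consider an optimal cluster $C$ with center $c$, and let $m=\min_b|C\cap P_b|$. Choose $m$ disjoint chains inside $C$. For each $a$, distribute the at most $tm$ points of $C\cap P_a$ among these chains, at most $t$ per chain. With this choice,
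\[
W_p\le2^{z-1}\Bigl(d(p,c)^z+2\sum_bd(q^p_b,c)^z\Bigr),
\]
and each point lies on the chains of at most $\ell t$ points in total. Hence
\begin{equation}\label{eq:W}
W\le2^{z-1}(1+2\ell t)\,\OPT .
\end{equation}

Return to the chains computed by the algorithm. Let $H$ be the digraph formed by all arcs $(q^p_b,q^p_{b+1})$. The $z$-th powers of its arc lengths sum to at most $W$. By Menger's theorem, one can compute vertex-disjoint paths $C_1,\dots,C_N$ from $P_1$ to $P_\ell$ in $H$, and a set $T$ of $N$ vertices that meets every such path. Necessarily $T$ contains exactly one vertex $v_j$ of each $C_j$.

We define two assignments to $T$. The first sends each $p\in P$ to a vertex of $T$ on its own chain. Each vertex of $T$ receives at most $t$ points of each group. Each point moves along at most $\ell$ steps, so the total cost is at most $\ell^{z-1}W$. The second sends all points of $C_j$ to $v_j$. Each vertex of $T$ receives exactly one point of each group. As the paths are disjoint, this costs at most $\ell^{z-1}W$ per group.

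Apply Observation~\ref{obs:combine} to each group, with $h_v=1$ for all $v\in T$. We obtain a map $\pi:P\to T$ under which every $v\in T$ receives between $1$ and $t$ points of each group, and
\[
\sum_pd(p,\pi(p))^z\le(\ell^{z-1}+\ell^z)W\le2\ell^zW .
\]
A map with these properties can be computed by minimum-cost flow. Each set $\pi^{-1}(v)$ is fair.

Finally, let $F$ be the centers of an unconstrained $\alpha_z$-approximation, and send all of $\pi^{-1}(v)$ to the center nearest to $v$. The resulting clusters are unions of fair sets. A point $p$ travels at most $2d(p,\pi(p))+d(p,F)$. By \eqref{eq:W}, the total cost is at most
\[
2^{z-1}\bigl(2^z\cdot2\ell^zW+\alpha_z\OPT\bigr)\le\bigl(2\cdot8^z\,\ell^{z+1}t+2^{z-1}\alpha_z\bigr)\OPT .
\]
For $z=2$, local search gives $\alpha_2=O(1)$~\cite{GT08}.
\end{proof}

\section{Limits of the Approach}\label{sec:limits}

\subsection{The integrality gap}

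Vakilian~\cite{Vak26} proved that \eqref{lp} has integrality gap at least $(\ell-1)t$ for all $\ell,t\ge2$. For completeness, we give an instance that attains this bound.

Take two centers $i$ and $i'$ at distance $1$. Place one point of each of the groups $1,\dots,\ell-1$ at $i$, and one point of each of the $\ell$ groups at $i'$. Moving a $1/t$ fraction of the last group's point from $i'$ to $i$ is feasible for \eqref{lp} and costs $1/t$. Since the last group has a single point, a fair integral assignment has only one nonempty cluster, and so it costs at least $\ell-1$.

Together with Theorem~\ref{thm:round}, this shows that the gap is $\Theta(\ell t)$. Any asymptotically better ratio must be measured against a different lower bound.

\subsection{Unbounded balance parameters}

By~\cite{BCFJMV}, a $\gamma$-approximation for \pfkmd with two groups yields a $(1+\varepsilon)\gamma$-approximation for soft uniform capacitated $k$-median, for every constant $\varepsilon>0$. The best ratio known for that problem without violations is $O(\log k)$~\cite{ABM19}, and obtaining a constant is a long-standing question~\cite{DL26}. The reduction produces instances in which $t$ is polynomially large, so Theorem~\ref{thm:main} gives nothing new there.

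A constant-factor approximation for all $\ell$ and $t$ would settle that question. Short of this, it would be interesting to obtain a ratio of $O(\log(\ell t))$, or a ratio that depends on $t$ alone.

\begin{thebibliography}{99}

\bibitem{ABM19}
M.~Adamczyk, J.~Byrka, J.~Marcinkowski, S.~M. Meesum, and M.~W{\l}odarczyk.
Constant-factor FPT approximation for capacitated $k$-median.
In \emph{ESA}, 2019.

\bibitem{ASS17}
H.-C. An, M.~Singh, and O.~Svensson.
LP-based algorithms for capacitated facility location.
\emph{SIAM Journal on Computing}, 46(1), 2017.

\bibitem{AGK04}
V.~Arya, N.~Garg, R.~Khandekar, A.~Meyerson, K.~Munagala, and V.~Pandit.
Local search heuristics for $k$-median and facility location problems.
\emph{SIAM Journal on Computing}, 33(3), 2004.

\bibitem{BCFJ25}
S.~Bandyapadhyay, T.~Chen, Z.~Friggstad, and M.~Jamshidian.
A constant-factor approximation for pairwise fair $k$-center clustering.
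In \emph{IPCO}, 2025.

\bibitem{BCFJMV}
S.~Bandyapadhyay, E.~Chlamt\'a\v{c}, Z.~Friggstad, M.~Jamshidian, Y.~Makarychev, and A.~Vakilian.
A polynomial-time approximation for pairwise fair $k$-median clustering.
In \emph{AISTATS}, PMLR 300:4933--4941, 2026. Full version: arXiv:2405.10378.

\bibitem{BFS20}
S.~Bandyapadhyay, F.~V. Fomin, and K.~Simonov.
On coresets for fair clustering in metric and Euclidean spaces and their applications.
arXiv:2007.10137, 2020.

\bibitem{BCFN19}
S.~K. Bera, D.~Chakrabarty, N.~Flores, and M.~Negahbani.
Fair algorithms for clustering.
In \emph{NeurIPS}, 2019.

\bibitem{BGK19}
I.~O. Bercea, M.~Gro{\ss}, S.~Khuller, A.~Kumar, C.~R\"osner, D.~R. Schmidt, and M.~Schmidt.
On the cost of essentially fair clusterings.
In \emph{APPROX/RANDOM}, 2019.

\bibitem{BFLS20}
M.~B\"ohm, A.~Fazzone, S.~Leonardi, and C.~Schwiegelshohn.
Fair clustering with multiple colors.
arXiv:2002.07892, 2020.

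\bibitem{CGTS02}
M.~Charikar, S.~Guha, \'E.~Tardos, and D.~B. Shmoys.
A constant-factor approximation algorithm for the $k$-median problem.
\emph{Journal of Computer and System Sciences}, 65(1), 2002.

\bibitem{CKLV17}
F.~Chierichetti, R.~Kumar, S.~Lattanzi, and S.~Vassilvitskii.
Fair clustering through fairlets.
In \emph{NeurIPS}, 2017.

\bibitem{DL26}
H.~Dai and S.~Li.
Simpler algorithms for capacitated $k$-median with $(1+\epsilon)$-violations using new inequalities.
arXiv:2610.23348, 2026.

\bibitem{DMV22}
Z.~Dai, Y.~Makarychev, and A.~Vakilian.
Fair representation clustering with several protected classes.
In \emph{FAccT}, 2022.

\bibitem{GT08}
A.~Gupta and K.~Tangwongsan.
Simpler analyses of local search algorithms for facility location.
arXiv:0809.2554, 2008.

\bibitem{MD58}
N.~S. Mendelsohn and A.~L. Dulmage.
Some generalizations of the problem of distinct representatives.
\emph{Canadian Journal of Mathematics}, 10, 1958.

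\bibitem{Sch03}
A.~Schrijver.
\emph{Combinatorial Optimization: Polyhedra and Efficiency}.
Springer, 2003.

\bibitem{ST93}
D.~B. Shmoys and \'E.~Tardos.
An approximation algorithm for the generalized assignment problem.
\emph{Mathematical Programming}, 62, 1993.

\bibitem{STA97}
D.~B. Shmoys, \'E.~Tardos, and K.~Aardal.
Approximation algorithms for facility location problems.
In \emph{STOC}, 1997.

\bibitem{Vak26}
A.~Vakilian.
Tight approximations for pairwise fair clustering via scalar repair on tree embeddings.
arXiv:2611.40409, 2026.

\end{thebibliography}

\end{document}
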